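\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title[Super-multiplicativity by reflecting a single path]{Super-multiplicativity and the combinatorial Loewner property by reflecting a single path}
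\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anttila and Eriksson-Bique that symmetric self-similar spaces satisfy the super-multiplicativity inequality for discrete modulus and the combinatorial Loewner property. For Menger sponges, the pillow space and the pentagonal carpet, the argument places mirror images of one path in every cell and applies the triangle inequality in $\ell^p$. It needs neither flows nor duality, and it treats all $p\ge1$ at once. In the general form of the theorem, where flows are part of the hypotheses, a telescoping sum takes the place of the replacement flow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The discrete $p$-modulus of the large curves in a self-similar space is sub-multiplicative in the scale \cite[Proposition 3.6]{BourK}. The opposite inequality is more delicate. When it holds, the moduli stay bounded at the critical exponent, which is the main step towards the \emph{combinatorial Loewner property} (CLP).

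Bourdon and Kleiner \cite{BourK} proved super-multiplicativity for the Sierpi\'nski carpet using planarity, and derived the CLP of the Menger sponge from a weaker inequality. For $p=2$, resistance estimates on carpets go back to Barlow--Bass \cite{BB} and McGillivray \cite{McG}. Kwapisz \cite{Kw} adapted their flow method to other exponents in the plane. Anttila and Eriksson-Bique \cite{AE} then proved super-multiplicativity for all $p\geq 1$, together with the CLP, on a large class of spaces that includes the Menger sponges. Their estimate is an input to Murugan's recent proof of Poincar\'e inequalities on generalized Sierpi\'nski carpets \cite[Proposition 2.4]{Mur}. For $p=2$ and certain carpets of dimension less than two, Cao, Qiu and Wang \cite{CQW} have a short proof of multiplicativity of resistances.

The purpose of this paper is to prove the two main theorems of \cite{AE} by a simpler method.

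\subsection{Basic framework}
The spaces are limits of graphs $G_n$ whose vertices are the words of length $n$ in a finite alphabet $V$. The graph $G_{n+m}$ arises from $G_n$ by putting a copy of $G_m$, called a \emph{cell}, at each vertex, and gluing neighboring cells along their sides by a reflection. For the Menger sponge, $G_n$ is the adjacency graph of the cubes of generation $n$.

Given such a space $X$, fix an approximation $(\cU_n)$ in the sense of Section \ref{sec:prelim}. Examples are the covers by cells, and the covers by balls of radius $2^{-n}$ centered on $2^{-n}$-nets. For $0<\delta<\diam X$, let $\Gamma_\delta$ be the family of curves of diameter at least $\delta$, and put
\[
\cM_{p,n}:=\Mod_p(\Gamma_\delta,\cU_n).
\]

\subsection{Main results}

\begin{theorem}\label{thm:A}
Let $X$ be a Menger sponge of any dimension, the pillow space, the pentagonal carpet, or the limit space of any system satisfying Assumption \ref{ass}. There are positive continuous functions $p\mapsto\cM_p$ and $p\mapsto C_p$ on $[1,\infty)$, the first non-increasing, such that
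\[
C_p^{-1}\cM_p^n\le\cM_{p,n}\le C_p\cM_p^n\qquad\text{for all }n\ge1.
\]
In particular, for all $n,m\ge1$,
\[
C_p^{-3}\cM_{p,n}\cM_{p,m}\le\cM_{p,n+m}\le C_p^3\cM_{p,n}\cM_{p,m}.
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose in addition that $\cM_1>1$, as is the case for the spaces named above. Then $\cM_Q=1$ for exactly one $Q>1$. The space $X$ has the combinatorial $Q$-Loewner property, and $Q$ is its Ahlfors regular conformal dimension.
\end{theorem}

These statements contain \cite[Theorems 8.1 and 8.3]{AE}; see Proposition \ref{prop:AE} and Remark \ref{rem:AE}. No result of \cite{AE} is used. The proof of Theorem \ref{thm:A} is self-contained. For Theorem \ref{thm:B} we quote two general facts about the CLP, stated in Proposition \ref{prop:cited}, which serve the same purpose in \cite{AE}.

\subsection{Main techniques}
Super-multiplicativity comes down to lifting a path $\theta$ of $G_n$ to a path of $G_{n+m}$ that is short for a given density $\rho$. It is easy to find a short path across each cell of $\theta$. However, paths chosen separately in neighboring cells have no reason to meet. In \cite{AE} this is overcome by passing to the dual problem. One bends minimizing flows into a family with matching boundary values, and glues them into a \emph{replacement flow}.

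We choose \emph{one path for all the cells}. Add up the restrictions of $\rho$ to the cells of $\theta$, together with their images under the symmetry group. This gives a single density on $G_m$, whose norm is controlled by the triangle inequality. Take a path across $G_m$ that is shortest for this density. In a cube, such a path meets the diagonal mirrors, so with its mirror images it forms a connected set touching every face. Copies of this set in neighboring cells are mirror images of each other, and therefore join up. This is the first half of the proof of Lemma \ref{lem:lift}.

The general theorem of \cite{AE} assumes that a compatible family of flows exists. To cover it, we pair those flows with the $\rho$-distance function and telescope. Sub-multiplicativity is proved directly on the graphs, so approximate self-similarity of $X$ is never needed.

Several ingredients are borrowed. Folding paths, and linking the reflected copies of a curve, are techniques of Bourdon--Kleiner \cite{BourK}. Our sub-multiplicativity argument is a discrete form of theirs, and Lemma \ref{lem:cover} is their Proposition 2.2. Averages weighted by the boundary values of flows appear in \cite[Section 4.3]{AES} and \cite[Lemma 3.2]{Mur}, in the tradition of Kusuoka--Zhou \cite{KZ}. The framework and the examples come from \cite{AE}, and the metric estimates in Section \ref{sec:ex} are variants of those in \cite[Section 6]{AE}. What we have not found elsewhere is the use of a single path in all the cells.

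\subsection*{Organization}
Section \ref{sec:prelim} fixes terminology. Section \ref{sec:igs} states the assumptions, and Section \ref{sec:ex} verifies them for the examples. Section \ref{sec:lift} proves multiplicativity on the graphs. Section \ref{sec:limit} passes to the limit space, and Section \ref{sec:clp} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete modulus}
A \emph{density} on a finite set $W$ is a function $\rho:W\to[0,\infty)$. We write $\rho(S)=\sum_{w\in S}\rho(w)$, and $\|\rho\|$ for the $\ell^p$-norm, where $p\in[1,\infty)$. A density is \emph{admissible} for a family $\cF$ of non-empty subsets of $W$ if $\rho(S)\ge1$ for all $S\in\cF$. We set
\[
\md\cF:=\min\{\|\rho\|:\rho\text{ is admissible}\},\qquad \Mod_p\cF:=(\md\cF)^p.
\]
A minimizer is called \emph{extremal}. It takes values in $[0,1]$. Paths in a graph are treated as sets of vertices in these definitions.

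By homogeneity, if $\cF\ne\emptyset$, then for every density $\tau$ there is $S\in\cF$ with
\begin{equation}\label{eq:short}
\tau(S)\le\|\tau\|/\md\cF.
\end{equation}
Next, consider a relation between $W$ and $W'$ under which every element of either set has at most $N$ relatives. If $\rho'(w')$ is the sum of $\rho$ over the relatives of $w'$, then H\"older's inequality gives
\begin{equation}\label{eq:spread}
\|\rho'\|\le N\|\rho\|.
\end{equation}

\subsection{Approximations}
Let $(X,d_X)$ be a compact doubling metric space. A \emph{$\kappa$-cover at scale $s$} is a finite indexed cover $\cU$ by sets of diameter at most $\kappa s$, such that any set of diameter at most $s$ meets at most $\kappa$ members. Replacing each curve of a family $\Gamma$ by the set of members that it meets defines $\md(\Gamma,\cU)$ and $\Mod_p(\Gamma,\cU)$.

An \emph{approximation} with base $b>1$ is a sequence $(\cU_n)_{n\ge0}$ of $\kappa$-covers at the scales $b^{-n}$, for some fixed $\kappa$. By doubling, this includes covers by balls centered on nets, and the approximations of \cite{BourK,AE}.

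\begin{lemma}\label{lem:cover}
If $\cU,\cU'$ are $\kappa$-covers at scales $s,s'$ with $A^{-1}\le s/s'\le A$, then $\md(\Gamma,\cU')\le C\md(\Gamma,\cU)$ for every $\Gamma$. The constant $C$ depends only on $X$, $\kappa$ and $A$.
\end{lemma}

\begin{proof}
By doubling, a member of either cover meets boundedly many members of the other. If $\rho$ is admissible on $\cU$, then $\rho'(U')=\sum_{U\cap U'\ne\emptyset}\rho(U)$ is admissible on $\cU'$. Apply \eqref{eq:spread}.
\end{proof}

Let $\Gamma(E,F)$ denote the family of curves joining $E$ to $F$.

\begin{definition}
Let $Q>1$. The space $X$ has the \emph{combinatorial $Q$-Loewner property} if there are positive increasing functions $\phi,\psi$ on $(0,\infty)$, with $\psi(t)\to0$ as $t\to0$, for which the following hold.
\begin{enumerate}[label=(CLP\arabic*),leftmargin=*]
\item If $E,F$ are disjoint continua and $r:=\min\{\diam E,\diam F\}\ge b^{-n}$, then $\Mod_Q(\Gamma(E,F),\cU_n)\ge\phi(r/\dist(E,F))$.
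\item If $x\in X$, $r\ge b^{-n}$ and $t>0$, then
\[
\Mod_Q\big(\Gamma(B(x,r),X\setminus B(x,r+r/t)),\cU_n\big)\le\psi(t).
\]
\end{enumerate}
\end{definition}

By Lemma \ref{lem:cover}, the choice of approximation does not matter. We call $X$ \emph{linearly connected} if any two points $x,y$ lie on a curve of diameter at most $Cd_X(x,y)$, with $C$ fixed.

\begin{proposition}\label{prop:cited}
Let $X$ be compact, doubling and linearly connected, and let $Q>1$.
\begin{enumerate}[(a)]
\item \cite[Proposition 2.9]{BourK} Suppose that for each $A$ there are $A',c>0$ with the following property: whenever $d_X(x,y)\le Ar$ and $r\geq b^{-n}$, the curves of diameter at most $A'r$ joining $B(x,r)$ to $B(y,r)$ satisfy $\Mod_Q(\,\cdot\,,\cU_n)\ge c$. Then \textup{(CLP1)} holds.
\item \cite[Theorem 1.8]{EB} If $X$ has the combinatorial $Q$-Loewner property, then $Q$ is the Ahlfors regular conformal dimension of $X$.
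\end{enumerate}
\end{proposition}

Part (a) is a discrete version of a theorem of Bonk and Kleiner \cite{BK}.

\section{Iterated graph systems}\label{sec:igs}

\subsection{Definitions and notation}
An \emph{iterated graph system} consists of a finite connected graph $G_1$ on a vertex set $V$, whose edges are oriented and have \emph{types}, together with gluing data. For each type $t$, the gluing data are disjoint non-empty sets $I_{t,+},I_{t,-}\subset V$, called \emph{sides}, and an involution $\alpha_t$ of $V$ that exchanges them. Permutations of $V$ act on words letter by letter.

The graph $G_n$ has vertex set $V^n$. Its edges of type $t$ are the pairs
\[
\big(w\,a\,x,\ w\,b\,\alpha_t(x)\big),
\]
where $(a,b)$ is an edge of $G_1$ of type $t$, all letters of $x$ lie in $I_{t,+}$, and the words $w,x$ may be empty. Paths ignore orientations. We write $\sim$ for adjacency and $d_n$ for the path metric.

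If $(u,v)$ is an edge of type $t$, put $I(u,v)=I_{t,+}$, $I(v,u)=I_{t,-}$ and $\alpha_{uv}=\alpha_{vu}=\alpha_t$. It is immediate from the definition that, for $u\ne v$ in $V^n$ and $x,y\in V^m$,
\begin{equation}\label{eq:edges}
\begin{aligned}
ux\sim uy&\iff x\sim y,\\
ux\sim vy&\iff u\sim v,\quad x\in I(u,v)^m,\quad y=\alpha_{uv}(x).
\end{aligned}
\end{equation}
We call $uV^m$ a \emph{cell} and $x$ the \emph{tail} of $ux$. All the graphs $G_n$ are connected, and $\theta V^m$ is connected whenever $\theta\subset V^n$ is.

Throughout, the system is \emph{symmetric}: we are given a group $\cG$ of permutations of $V$ that contains every $\alpha_t$ and acts by automorphisms on every unoriented graph $G_n$.

Let $\gamma=[u_0y_0,\dots,u_ky_k]$ be a path in $G_{n+m}$. Put $g_0=\mathrm{id}$. Let $g_{j+1}=g_j$ if $u_{j+1}=u_j$, and $g_{j+1}=g_j\alpha_{u_ju_{j+1}}$ otherwise. By \eqref{eq:edges}, consecutive terms of $g_0y_0,\dots,g_ky_k$ are equal or adjacent. They form a path in $G_m$, the \emph{fold} of $\gamma$. It is no longer than $\gamma$, and it lies in the $\cG$-orbit of the tails of $\gamma$.

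\subsection{Assumptions}
Fix a non-empty collection $\cA$ of pairs $\{I,I'\}$ of disjoint sides. A \emph{crossing} of $G_m$ is a path joining $I^m$ to $(I')^m$ for some such pair. The basic quantity of the paper is
\[
\mu_m=\mu_m(p):=\md\{\text{crossings of }G_m\}\in[\,|V|^{-m},|V|^m].
\]

\begin{assumption}\label{ass}
There are constants $L\ge2$ and $C_0\ge1$, and positive integers $D,M$, such that the following hold for all $n,m\ge1$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item Degrees in $G_m$ are at most $D$, and $\diam G_m\le C_0L^m$.
\item If $d_n(u,v)\ge M$, then any path in $G_{n+m}$ from $uV^m$ to $vV^m$ has at least $C_0^{-1}L^m$ edges, and the $\cG$-orbit of its tails contains a crossing of $G_m$.
\end{enumerate}
Moreover, one of the following two conditions holds.
\begin{enumerate}[leftmargin=*]
\item[(R)] The group $\cG$ permutes the sides. For every crossing $\gamma$ of any $G_m$, the orbit $\cG\gamma$ contains a connected set that meets $I^m$ for every side $I$.
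\item[(F)] There is a continuous function $K_0:[1,\infty)\to[1,\infty)$ with the following property. For all $p>1$ and $m\geq1$ there are a side $I_0$ and, for each side $I$, a real function $\nu_I$ supported on $I^m$ and an antisymmetric function $J_I$ on the edges of $G_m$, such that
\begin{gather*}
\sum_x\nu_I(x)=1,\qquad \nu_{I_{t,-}}\circ\alpha_t=\nu_{I_{t,+}},\qquad \sum_{y\sim x}J_I(x,y)=\nu_{I_0}(x)-\nu_I(x),\\
\|\nu_I\|_q,\ \|J_I\|_q\le K_0(p)/\mu_m,\qquad\text{where } q=p/(p-1).
\end{gather*}
\end{enumerate}
\end{assumption}

All our examples satisfy the reflection condition (R). The flow condition (F) is included only to recover the general theorem of \cite{AE}. A reader interested in the examples may skip the next proposition.

\begin{proposition}\label{prop:AE}
Assumptions 7.1 and 7.2 of \cite{AE}, which are the hypotheses of \cite[Theorem 8.1]{AE}, imply Assumption \ref{ass} with \textup{(F)}.
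\end{proposition}

\begin{proof}
Let $\cG$ be generated by the gluing symmetries $\alpha_t$. Bounded degree is assumed in \cite{AE}, and condition (S1) there says that the pairs in $\cA$ are disjoint. Condition (M1) is the length bound in (A2). Condition (M2) with $n=1$ bounds the diameter in $G_{m+1}$ of each of the $|V|$ cells by a multiple of $L^m$, which gives (A1). Condition (S3) says that the fold of a path as in (A2) contains a crossing, up to an element of $\cG$. Condition (M3) is not needed.

The remaining condition (S2) provides a \emph{flow basis} for each $p>1$ and $m$, which means the following. Attach a pendant vertex $x_I$ to $x$, for each side $I$ and each $x\in I^m$. For $I\ne I'$ there is a unit flow $J_{I,I'}$ from the pendant vertices of $I$ to those of $I'$. The outflow $\nu_{I'}(x):=J_{I,I'}(x,x_{I'})$ does not depend on $I$. The inflow $J_{I,I'}(x_I,x)$ does not depend on $I'$, and for $I=I_{t,+}$ it equals both $\nu_I(x)$ and $\nu_{I_{t,-}}(\alpha_t x)$.

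Take $I_0=I_{t,+}$ for any one type $t$. Let $J_{I_0}=0$, and for $I\neq I_0$ let $J_I$ be the restriction of $J_{I_0,I}$ to $G_m$. Then the identities in (F) hold, and all the norms are at most $R:=\max\|J_{I,I'}\|_q$.

Condition (S2) also requires $R^q\le C(p)\Res_p(I^m,(I')^m)$ for all $\{I,I'\}\in\cA$. Here $\Res_p$ is the least value of $\|J\|_q^q$ over unit flows between the two sets, and $C(p)^{p-1}$ extends continuously to $[1,\infty)$. Fix such a pair. Let $h$ minimize $e=\sum_{\text{edges}}|h(x)-h(y)|^p$ subject to $h=1$ on $I^m$ and $h=0$ on $(I')^m$. By the Euler--Lagrange equation,
\[
(x,y)\mapsto e^{-1}|h(x)-h(y)|^{p-1}\operatorname{sgn}(h(x)-h(y))
\]
is a unit flow. Hence $\Res_p\le e^{1-q}$, and so $e\le C(p)^{p-1}R^{-p}$. The density $x\mapsto\max_{y\sim x}|h(x)-h(y)|$ is admissible for the paths from $I^m$ to $(I')^m$, and the $p$-th power of its norm is at most $2e$. Taking the maximum of these densities over $\cA$ gives $(R\mu_m)^p\le2|\cA|C(p)^{p-1}$, as required.
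\end{proof}

\begin{remark}\label{rem:AE}
Two conventions in \cite{AE} deserve mention. First, (S2) asks that $C(p)^{1-p}$ have a limit as $p\to1$. We take this limit to be non-zero, as the treatment of $p=1$ there does.

Second, \cite[Theorem 8.3]{AE} assumes arbitrarily many disjoint paths from $I_{t,+}^m$ to $I_{t,-}^m$, and its proof treats these paths as crossings. Arbitrarily many disjoint crossings give $\cM_1>1$; see Section \ref{sec:clp}. In any case, the hypothesis $\cM_1>1$ loses no generality. Since $\cM_p$ is non-increasing, it is necessary for the existence of a unique $Q>1$ with $\cM_Q=1$.
\end{remark}

\section{Main examples}\label{sec:ex}

\begin{proposition}\label{prop:ex}
The systems defined in this section satisfy Assumption \ref{ass} with \textup{(R)}, and their graphs $G_m$ contain $2^m$ disjoint crossings.
\end{proposition}

In both families, the diameter bound will follow from an estimate
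\begin{equation}\label{eq:corner}
d_{m+1}(ao^m,bo^m)\le CL^m\qquad(a\sim b\text{ in }G_1,\ m\ge0)
\end{equation}
for one fixed letter $o$. Indeed, $r_m=\max_xd_m(x,o^m)$ then satisfies $r_{m+1}\le r_m+C|V|L^m$.

\subsection{Hypercube based systems}
Let $d\ge2$, $L\ge3$ and $H\ge1$ be integers, and let $V\subset\{0,\dots,L-1\}^d\times\{1,\dots,H\}$. Thus a letter $a$ has coordinates $c_1(a),\dots,c_d(a)$ and a \emph{label}. The types are $1,\dots,d$. Let $\cG$ be the symmetry group of the cube, acting on coordinates and fixing labels. We require the following.
\begin{itemize}
\item An edge of type $i$ raises $c_i$ by one and preserves the other coordinates.
\item The map $\alpha_i$ is the reflection $c_i\mapsto L-1-c_i$, and $I_{i,-}\subset\{c_i=0\}$.
\item The group $\cG$ preserves the unoriented graph $G_1$, and permutes the sides as it permutes the corresponding faces.
\item The $1$-skeleton of the cube, with label $1$, is a subgraph of $G_1$, and the corner $o=(0,\dots,0;1)$ belongs to $I_{1,-}$.
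\end{itemize}
If $g\in\cG$ takes the $i$-th axis to the $j$-th, then $g\alpha_ig^{-1}=\alpha_j$. It follows that $\cG$ acts on every $G_n$. We let $\cA$ consist of the pairs $\{I_{i,-},I_{i,+}\}$.

This class contains the symmetric hypercubic systems of \cite[Definition 4.3]{AE}. In the following two examples, $L=3$, all possible edges are present, and the sides are the full faces. For a \emph{Menger sponge}, $H=1$ and $V$ consists of the points with at most $k$ coordinates equal to $1$, where $1\le k<d$ is fixed. For the \emph{pillow space}, $d=2$, all nine points occur with label $1$, and the center also occurs with label $2$.

\begin{proof}[Proof of Proposition \ref{prop:ex} for hypercube based systems]
Put
\[
\varphi_i(a_1\cdots a_n)=\sum_{j=1}^nc_i(a_j)L^{n-j}.
\]
An edge of type $i$ raises $\varphi_i$ by one and preserves the other $\varphi_j$. It can change the label at only one position, namely the last position where $c_i\ne L-1$, and this position is determined by the value of $\varphi_i$. Hence degrees are at most $2dH$. Also, a connected set on which each $\varphi_i$ takes at most two values has at most $M:=(2H)^d$ elements.

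\emph{Condition \textup{(R)}.} By symmetry, let $\gamma$ run from $I_{1,-}^m$ to $I_{1,+}^m$. For $i\ne1$, the function $\varphi_1-\varphi_i$ starts non-positive, ends non-negative, and changes by at most one at each step. So it vanishes at a vertex of $\gamma$. That vertex is fixed by the transposition $s_i$ of the coordinates $1$ and $i$. Thus $\gamma\cup s_2\gamma\cup\dots\cup s_d\gamma$ is connected, and it meets all the sides.

\emph{Condition \textup{(A2)}.} A path $[u_0y_0,\dots,u_ky_k]$ as in (A2) visits more than $M$ cells. So for some $i$, the numbers $\varphi_i(u_j)$ take three consecutive values $h-1,h,h+1$. After reversing the path if necessary, we find a subpath on which $\varphi_i(u_j)=h$, entered from the value $h-1$ and left towards $h+1$. Its first tail is in $I_{i,-}^m$ and its last tail is in $I_{i,+}^m$. Folding this subpath uses only the maps $\alpha_j$ with $j\ne i$, which preserve $I_{i,+}$. Its fold is therefore a crossing. Since $\varphi_i$ runs from $0$ to $L^m-1$ along it, the fold has at least $L^m-1$ edges.

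\emph{Diameter and disjoint crossings.} The words of length $m$ whose letters lie on the $i$-th axis, with label $1$, form a path with $L^m$ vertices from $o^m$ to $(\alpha_io)^m$. If $(a,b)$ has type $i$, then $a(\alpha_io)^m\sim bo^m$. This gives \eqref{eq:corner}. Finally, fix two parallel edges of the cube, and choose one of them for each of the $m$ positions. The words whose letters lie on the chosen edges, with label $1$, form a crossing. Different choices give disjoint crossings.
\end{proof}

\subsection{The pentagonal carpet}
Here $V=\mathbb{Z}/5\mathbb{Z}$ and $L=2$. Each edge $(a,a+1)$ has its own type, with $I_{a,+}=\{a+1,a+2\}$ and $\alpha_a(x)=2a+1-x$. The sides are the sets $P_j=\{j,j+1\}$, and $\cA$ consists of all disjoint pairs of sides. The unoriented edges of $G_n$ are
\begin{equation}\label{eq:pent}
u=w\,a\,x\ \sim\ v=w\,(a+\epsilon)\,(2a+\epsilon-x),\qquad\epsilon=\pm1,
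\end{equation}
where all letters of $x$ lie in $I(u,v)=\{a+\epsilon,a+2\epsilon\}$. The dihedral group $\cG=\{x\mapsto c\pm x\}$ preserves this description and is transitive on $\cA$. So we may always assume that a crossing runs from $P_1^m$ to $P_3^m$.

\begin{proof}[Proof of Proposition \ref{prop:ex} for the pentagonal carpet]
In \eqref{eq:pent}, the letter $a$ is the last letter of $u$ outside $I(u,v)$. Hence $u$ has at most one neighbor across each side, and degrees are at most $5$.

\emph{Condition \textup{(R)}.} Let $s_c(x)=2c-x$. Give a word the sign $+$ if its first letter other than $c$ is $c+1$ or $c+2$, and the sign $-$ if that letter is $c-1$ or $c-2$. The word $c^m$ has sign $0$. In \eqref{eq:pent}, the words $u$ and $v$ can have opposite signs only if $w$ is a power of $c$ and $\{a,a+\epsilon\}=\{c+2,c-2\}$. In that case $v=s_cu$.

For $c=2$ and $c=3$, the sign is non-positive on $P_1^m$ and non-negative on $P_3^m$. So a crossing $\gamma$ contains either $c^m$ or an edge $\{u,s_cu\}$, and in both cases it meets $s_c\gamma$. Thus $\gamma\cup s_2\gamma\cup s_3\gamma$ is connected. It meets all five sides, because $s_2P_1=P_2$, $s_2P_3=P_0$ and $s_3P_1=P_4$.

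\emph{Crossings have at least $2^m-1$ edges.} This is clear for $m=1$. Given a crossing of $G_{m+1}$, consider its maximal initial segment in the cells $1$ and $2$. The tails of this segment start in $P_1^m$ and end in $P_3^m\cup P_4^m$. Folding it uses only $x\mapsto3-x$, which exchanges $P_3$ and $P_4$. So its fold is a crossing of $G_m$. By symmetry the same holds for the maximal final segment in the cells $3$ and $4$. The claim follows by induction.

\emph{At most four cells meet at a corner.} Call an edge of $G_{n+1}$ a \emph{link} if it changes the first $n$ letters. We claim that the components formed by links have at most four vertices. A link at a word $wbc$, with $b,c\in V$, is of one of two kinds. The first kind moves $w$ across a side containing $b$ and $c$. The second kind keeps $w$, and requires $c\in\{b+\epsilon,b+2\epsilon\}$. Both kinds replace $b-c$ by $c-b$.
\begin{itemize}
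\item If $b-c=\pm2$, only the second kind occurs. Each word in the component has exactly one link, so the component has two vertices.
\item If $b-c=\pm1$, the second kind exchanges $b$ and $c$. The component lies in $\{wbc,\ wcb,\ w'\alpha_{ww'}(bc),\ w'\alpha_{ww'}(cb)\}$, where $w'$ is the neighbor of $w$ across $\{b,c\}$, if there is one.
\item If $b=c$, only the first kind occurs. For $n=1$ there are then no links. For $n>1$, deleting the last letter embeds the component in one of the previous level, and we use induction.
\end{itemize}

\emph{Condition \textup{(A2)}, with $M=4$.} Suppose that the fold of $[u_0y_0,\dots,u_ky_k]$ contains no crossing. Then the sides that it meets intersect pairwise, so they have a common letter $c$. If $u_j\ne u_{j+1}$ and $I=I(u_j,u_{j+1})$, then $g_jy_j\in(g_jI)^m$, and hence $g_j^{-1}(c)\in I$. Thus $u_j\,g_j^{-1}(c)$ is linked to $u_{j+1}\,g_{j+1}^{-1}(c)$. It follows that the path visits at most four cells, and $d_n(u_0,u_k)\le3$. So the fold of a path as in (A2) does contain a crossing, and it has at least $2^m-1$ edges.

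\emph{Diameter and disjoint crossings.} By induction, $P_j^m$ is a path with $2^m$ vertices from $j^m$ to $(j+1)^m$. So constant words are at distance at most $2^{m+1}$ from each other. Since $a(a+1)^m\sim(a+1)a^m$, we obtain \eqref{eq:corner}.

Finally, we show by induction that any two disjoint sides of $G_m$ are joined by $2^m$ disjoint paths. This is trivial for $m=0$. Such paths use every vertex of both sides as an endpoint, so families in adjacent cells can be concatenated. To join $P_1^{m+1}$ to $P_3^{m+1}$, cross each of the cells $2,3$ from $P_1$ to $P_3$. This gives $2^m$ paths. Another $2^m$ are obtained by crossing the cells $1,0,4$ from $P_1$ to $P_4$, from $P_1$ to $P_3$, and from $P_0$ to $P_3$, respectively.
\end{proof}

\section{Lifting paths}\label{sec:lift}

From now on Assumption \ref{ass} is in force. For a density $\rho$ on $V^{n+m}$ and $w\in V^n$, write $\rho_w(x)=\rho(wx)$. Comparing $\ell^p$-norms on $V^m$ gives
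\begin{equation}\label{eq:p}
\mu_m(p')\le\mu_m(p)\le|V|^{m(1/p-1/p')}\mu_m(p')\qquad(1\le p\le p').
\end{equation}

\subsection{The lifting lemma}

\begin{lemma}\label{lem:lift}
There is a continuous function $K=K(p)\ge1$ on $[1,\infty)$ with the following property. Let $\theta$ be a path from $u$ to $v$ in $G_n$, let $I,I'$ be sides, and let $\rho$ be a density on $V^{n+m}$. Then $\theta V^m$ contains a path $\eta$ from $uI^m$ to $v(I')^m$ with
\begin{equation}\label{eq:lift}
\rho(\eta)\le\frac{K}{\mu_m}\sum_{w\in\theta}\|\rho_w\|.
\end{equation}
Under \textup{(R)} one can take $K=|\cG|$.
\end{lemma}

We may assume that $\theta=[u_0,\dots,u_k]$ is simple.

\begin{proof}[Proof under \textup{(R)}]
Apply \eqref{eq:short} to the density $\tau=\sum_{w\in\theta}\sum_{g\in\cG}\rho_w\circ g$ on $V^m$. We obtain a crossing $\gamma$ with
\[
\tau(\gamma)\le\frac{\|\tau\|}{\mu_m}\le\frac{|\cG|}{\mu_m}\sum_{w\in\theta}\|\rho_w\|.
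\]
Let $S_0\subset\cG\gamma$ be a connected set meeting every side, and put $S_{j+1}=\alpha_{u_ju_{j+1}}S_j$. Each $S_j$ is again a connected subset of $\cG\gamma$ meeting every side. By \eqref{eq:edges}, an edge joins $u_jS_j$ to $u_{j+1}S_{j+1}$. So $\bigcup_ju_jS_j$ contains a path $\eta$ from $uI^m$ to $v(I')^m$, and $\rho(\eta)\le\tau(\gamma)$.
\end{proof}

\begin{proof}[Proof under \textup{(F)}]
Let $p>1$ and $R=K_0(p)/\mu_m$. For $z\in\theta V^m$, let $f_0(z)$ be the least value of $\rho(\eta)$ over paths $\eta\subset\theta V^m$ from $uI^m$ to $z$. Let $\ell$ be the minimum of $f_0$ on $v(I')^m$, and put $f=\min\{f_0,\ell\}$. For adjacent vertices,
\[
|f(z)-f(z')|\le\max\{\rho(z),\rho(z')\}.
\]
For a side $P$, put $\Lambda_j(P)=\sum_x\nu_P(x)f(u_jx)$. Then $\Lambda_k(I')=\ell$. Also $|\Lambda_0(I)|\le R\|\rho_{u_0}\|$, because $0\le f\le\rho$ on $uI^m$. Inside a cell, summation by parts and H\"older's inequality give
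\[
|\Lambda_j(I_0)-\Lambda_j(P)|=\Big|\sum_{\text{edges}}J_P(x,y)\big(f(u_jx)-f(u_jy)\big)\Big|\le DR\|\rho_{u_j}\|.
\]
Between two cells, the weights at the two ends of each edge agree, so
\[
\big|\Lambda_j(I(u_j,u_{j+1}))-\Lambda_{j+1}(I(u_{j+1},u_j))\big|\le R\big(\|\rho_{u_j}\|+\|\rho_{u_{j+1}}\|\big).
\]
Telescoping gives $\ell\le(2D+2)R\sum_j\|\rho_{u_j}\|$, which is \eqref{eq:lift} with $K=(2D+2)K_0$. Since $\ell$ does not depend on $p$, the case $p=1$ follows by letting $p\to1$ and using \eqref{eq:p}.
\end{proof}

\subsection{Multiplicativity on the graphs}
For $S\subset V^n$, let $S^*$ be its closed $M$-neighborhood in $G_n$. For a density $\rho$, let $\rho^*(w)=\rho(\{w\}^*)$. By (A1), the sets $\{w\}^*$ have at most $N$ elements, with $N$ independent of $n$. Hence
\begin{equation}\label{eq:star}
\rho(S^*)\le\rho^*(S),\qquad\|\rho^*\|\le N\|\rho\|.
\end{equation}
Let $\sigma_m=\sum_{g\in\cG}\rho\circ g$, where $\rho$ is extremal for the crossings of $G_m$. Then $\|\sigma_m\|\le|\cG|\mu_m$. By (A2), every path $\gamma$ in $G_{n+m}$ joining two cells at $d_n$-distance at least $M$ satisfies
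\begin{equation}\label{eq:fold}
\sum_{wx\in\gamma}\sigma_m(x)\ge1.
\end{equation}

\begin{theorem}\label{thm:graph}
The limit $\lambda=\lambda(p)=\lim_m\mu_m^{1/m}$ exists, and
\[
(N|\cG|)^{-1}\lambda^m\le\mu_m\le K\lambda^m\qquad\text{for all }m\ge1.
\]
The function $\lambda(p)$ is continuous, $\lambda(p)^p$ is non-increasing, and $|V|^{-1}\le\lambda(p)\le|V|^{1/p}/L$.
\end{theorem}

\begin{proof}
Let $\rho$ be extremal for the crossings of $G_{n+m}$. Lemma \ref{lem:lift} lifts each crossing of $G_n$ to a crossing of $G_{n+m}$. So $w\mapsto K\mu_m^{-1}\|\rho_w\|$ is admissible for the crossings of $G_n$. Its norm is $K\mu_m^{-1}\|\rho\|$, and therefore
\[
\mu_n\mu_m\le K\mu_{n+m}.
\]
By Fekete's lemma, $\lambda$ exists and equals $\sup_m(\mu_m/K)^{1/m}$. This gives the upper bound for $\mu_m$.

Next, fix a path $\theta$ in some $G_n$ whose endpoints are at distance at least $M$. Lemma \ref{lem:lift} with $\rho\equiv1$, together with (A2), gives
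\[
C_0^{-1}L^m\le K\mu_m^{-1}|\theta|\,|V|^{m/p}.
\]
Hence $\lambda\le|V|^{1/p}/L$. In particular, $\mu_n(p)\to0$ when $p$ is large. A crossing with $k$ vertices would force $\mu_n\ge1/k$. So there is $n_1$ such that every crossing of $G_n$ with $n\ge n_1$ has more than $N$ vertices.

For the lower bound, let $n\ge n_1$, and let $\rho$ be extremal for the crossings of $G_n$. Put $\tau(ux)=\rho^*(u)\sigma_m(x)$. A crossing $\gamma$ of $G_{n+m}$ projects to a crossing $\theta$ of $G_n$. For $w\in\theta$ we have $\theta\not\subset\{w\}^*$. So $\gamma$ has a subpath in $\{w\}^*V^m$ that joins $wV^m$ to a cell at distance $M$. By \eqref{eq:fold},
\[
\tau(\gamma)\ge\sum_{w\in\theta}\rho(w)\sum_{ux\in\gamma,\ u\in\{w\}^*}\sigma_m(x)\ge\rho(\theta)\ge1.
\]
Thus $\mu_{n+m}\le\|\tau\|\le N|\cG|\mu_n\mu_m$. Iterating gives $\mu_{n_1+km}\le\mu_{n_1}(N|\cG|\mu_m)^k$. Taking $k$-th roots and letting $k\to\infty$ gives $\lambda^m\le N|\cG|\mu_m$.

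Finally, \eqref{eq:p} yields $\lambda(p')\le\lambda(p)\le|V|^{1/p-1/p'}\lambda(p')$ for $p\le p'$, so $\lambda$ is continuous. Extremal densities are at most $1$, so $\mu_m(p)^p$ is non-increasing in $p$, and hence so is $\lambda(p)^p$.
\end{proof}

\section{The limit space}\label{sec:limit}

\subsection{Geometry of the cells}
For infinite words $\omega,\omega'$ put
\[
d_X(\omega,\omega')=\limsup_{n\to\infty}L^{-n}d_n(\omega_1\cdots\omega_n,\omega'_1\cdots\omega'_n).
\]
The \emph{limit space} $X$ is obtained by identifying words at distance zero. The \emph{cell} $X_u$ of \emph{level} $n$ is the image of the set of words that begin with $u\in V^n$.

\begin{lemma}\label{lem:cells}
There is $C_1\ge1$ such that the following hold for all $n\ge0$ and $u,v\in V^n$.
\begin{enumerate}[(a)]
\item If $u\sim v$, then $X_u\cap X_v\ne\emptyset$.
\item If $d_n(u,v)\ge M$, then $\dist(X_u,X_v)\ge C_1^{-1}L^{-n}$.
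\item The cell $X_u$ is compact and path-connected, and $\diam X_u\le C_1L^{-n}$.
\item If $\diam Y\le AL^{-n}$, then the vertices $w\in V^n$ with $X_w\cap Y\ne\emptyset$ lie in a connected set whose cardinality is bounded in terms of $A$.
\end{enumerate}
Consequently $X$ is compact, doubling and linearly connected, and the covers $\{X_u\}_{u\in V^n}$ form an approximation with base $L$.
\end{lemma}

\begin{proof}
For (a), take $a\in I(u,v)$. By \eqref{eq:edges}, the words $uaa\cdots$ and $v\alpha_{uv}(aa\cdots)$ are at distance zero. Part (b) follows from (A2).

The diameter bound in (c) follows from (A1). It makes the projection from $V^{\mathbb N}$ to $X$ continuous, so cells are compact. By (A1) and (a), any two points of $X_u$ are joined in $X_u$ by a chain of $O(L^m)$ steps of size $O(L^{-n-m})$, for every $m$. Interpolate these chains linearly in a Banach space containing $X$ isometrically. The resulting curves have bounded length, and by the Arzel\`a--Ascoli theorem a subsequence converges to a curve in $X_u$.

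For (d), choose $j\geq 1$ with $AL^{-j}<C_1^{-1}$. If $n\le j$, use all of $V^n$. Otherwise, by (b), the cells of level $n-j$ that meet $Y$ are indexed within one ball $\{w\}^*$, and we use $\{w\}^*V^j$.

The last assertion follows from (a), (c) and (d).
\end{proof}

We use nothing about the metric beyond this lemma, so it may be replaced by any biLipschitz equivalent one. This covers the Euclidean metric on a Menger sponge. Indeed, the natural map from $X$ onto the sponge is Lipschitz because of the functions $\varphi_i$. For the reverse bound it suffices to know that two touching cubes of generation $n$ are at $d_n$-distance at most $d$. Changing a coordinate by one either creates or removes a single ternary digit $1$. If we change the differing coordinates one at a time, making the removals first, all the intermediate cubes belong to the sponge.

\subsection{Moduli at all scales}
Put $\beta=\beta(p)=\log\lambda(p)/\log L$.

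\begin{proposition}\label{prop:scales}
Given $A,\kappa\ge1$, there are $A'$ and $C$, independent of $p$, with the following property. Let $0<r\le\diam X$, and let $\cU$ be a $\kappa$-cover at a scale $s\le Ar$.
\begin{enumerate}[(i)]
\item The family $\Gamma$ of curves of diameter at least $r$ that meet $B(x,Ar)$ satisfies
\[
\md(\Gamma,\cU)\le CK(r/s)^\beta.
\]
\item If $d_X(x,y)\le Ar$, then the family $\Gamma'$ of curves of diameter at most $A'r$ that join $B(x,r)$ to $B(y,r)$ satisfies
\[
\md(\Gamma',\cU)\ge(CK)^{-1}(r/s)^\beta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Implicit constants depend only on $A$, $\kappa$ and $X$. Let $n,m\ge1$ be least with $(M+1)C_1L^{-n}<r$ and $L^{-m}\le s/r$. Then $L^{-n}\asymp r$ and $L^{-m}\asymp s/r$. Since $\beta$ is bounded in $p$, also $\lambda^m\asymp(r/s)^\beta$. By Lemma \ref{lem:cover}, we may assume that $\cU$ consists of the cells of level $n+m$. By Theorem \ref{thm:graph}, it suffices to prove
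\[
\md(\Gamma,\cU)\lesssim\mu_m,\qquad\md(\Gamma',\cU)\gtrsim\mu_m/K.
\]

(i) Let $W\subset V^n$ index the cells that meet $B(x,(A+1)r)$. By Lemma \ref{lem:cells}(d), $|W^*|\lesssim1$. Put $\tau(wz)=\sigma_m(z)$ for $w\in W^*$, and $\tau=0$ elsewhere. We claim that $\tau^*$ is admissible for $\Gamma$.

A curve in $\Gamma$ has a subcurve of diameter exactly $r$ inside $B(x,(A+1)r)$. Let $S\subset V^{n+m}$ index the cells that meet this subcurve. Cells are closed, and intersecting cells have indices at distance less than $M$. Hence $S^*$ is connected, and it lies in $W^*V^m$. By the choice of $n$, two points at distance $r$ cannot lie in cells $X_u,X_v$ with $d_n(u,v)\le M$. So $S^*$ contains a path to which \eqref{eq:fold} applies, and $\tau^*(S)\ge\tau(S^*)\ge1$. This proves the claim. Finally, $\|\tau^*\|\le N|W^*||\cG|\mu_m$.

(ii) Choose $u,v\in V^n$ with $x\in X_u$ and $y\in X_v$. Then $X_u\subset B(x,r)$ and $X_v\subset B(y,r)$. By Lemma \ref{lem:cells}(d), there is a path $\theta$ from $u$ to $v$ with $|\theta|\lesssim1$. Choose $A'$ so that $C_1|\theta|L^{-n}\le A'r$ always holds.

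Let $\rho$ be admissible for $\Gamma'$, and let $\eta$ be the lift of $\theta$ that Lemma \ref{lem:lift} provides for the density $\rho^*$. By Lemma \ref{lem:cells}(a),(c), the set $\bigcup_{z\in\eta}X_z$ contains a curve of $\Gamma'$. By (b), this curve meets only cells indexed by $\eta^*$. Therefore
\[
1\le\rho(\eta^*)\le\rho^*(\eta)\le K\mu_m^{-1}|\theta|\,N\|\rho\|.\qedhere
\]
\end{proof}

\section{Combinatorial Loewner property}\label{sec:clp}

Let $(\cU_n)$ be an approximation by $\kappa$-covers with base $b$, and define
\[
\cM_p:=b^{p\beta(p)}=\big(\lambda(p)^p\big)^{\log b/\log L}.
\]
By Theorem \ref{thm:graph}, $\cM_p$ is continuous and non-increasing, and $\cM_p<1$ for large $p$.

\subsection{Super-multiplicativity}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The named examples satisfy Assumption \ref{ass} by Proposition \ref{prop:ex}. Take $x,y$ with $d_X(x,y)=\diam X$. Put $r=\min\{\delta,(\diam X-\delta)/2\}$, and choose $A$ with $Ar>1+\diam X$. The families in Proposition \ref{prop:scales} then satisfy $\Gamma'\subset\Gamma_\delta\subset\Gamma$. Taking $s=b^{-n}$, we obtain
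\[
(CK)^{-1}b^{n\beta}\le\md(\Gamma_\delta,\cU_n)\le CKb^{n\beta},
\]
with $C$ independent of $n$ and $p$. Raise this to the power $p$, and set $C_p=(CK(p))^p$.
\end{proof}

\subsection{The Loewner estimates}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If the graphs $G_m$ contain arbitrarily many disjoint crossings, then $\mu_m(1)$ is unbounded. Theorem \ref{thm:graph} then gives $\lambda(1)>1$, that is, $\cM_1>1$. By Proposition \ref{prop:ex}, this applies to the named examples.

Now assume $\cM_1>1$. By continuity, there is $Q>1$ with $\cM_Q=1$. Fix any such $Q$, and take $p=Q$, so that $\beta=0$. Proposition \ref{prop:scales}(ii) gives the hypothesis of Proposition \ref{prop:cited}(a); for $r>\diam X$, use the estimate with radius $\diam X$. Hence (CLP1) holds.

Let $\psi_0(t)$ be the supremum of the moduli in (CLP2) over all $x$, $r$ and $n$ with $r\geq b^{-n}$. We need only consider non-empty curve families. The function $\psi_0$ is non-decreasing. It is finite, since for $t\ge1$ Proposition \ref{prop:scales}(i) applies with radius $r/t$ and $A=t$.

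To see that $\psi_0(t)\to0$ as $t\to0$, we use the usual averaging over annuli, as in \cite{HK}. Suppose that $1+1/t\ge(\kappa+3)^k$, and put $r_i=(\kappa+3)^ir$ for $0\le i<k$. Let $\rho_i$ be extremal for the curves of diameter at least $r_i$ in the annulus $\{z:r_i\le d_X(x,z)\le2r_i\}$. By Proposition \ref{prop:scales}(i) with $A=3$, we have $\|\rho_i\|\le CK$. No member of $\cU_n$ meets two of these annuli, so the $\rho_i$ have disjoint supports. Every curve in (CLP2) crosses all the annuli. Hence $k^{-1}\sum_i\rho_i$ is admissible, and
\[
\psi_0(t)\le(CK)^Qk^{1-Q}.
\]
Since $Q>1$, condition (CLP2) holds with $\psi(t)=\psi_0(t)+t$.

Thus $X$ has the combinatorial $Q$-Loewner property. By Proposition \ref{prop:cited}(b), $Q$ is the Ahlfors regular conformal dimension of $X$. In particular, $Q$ is unique.
\end{proof}

\end{document}
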